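\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Best}{\mathrm{Best}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Cost of Truth Revelation for Approximately Efficient Allocation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An allocation rule for single-minded bidders can be part of a truthful auction
only if it is monotone. Can every approximation algorithm be made monotone,
using it as a subroutine and losing only a constant factor? The question has
been open for downward-closed problems, those in which winners may always be
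dropped. We answer it negatively for deterministic mechanisms and for
lotteries over them. With $n$ bidders, polynomially many calls to an
$\alpha$-approximation algorithm cannot guarantee a truthful ratio better than
$\Omega(\alpha\log\alpha/(\log\log\alpha)^2)$, for any $\alpha$ between a large
constant and $n^{1/10}$. For polynomial $\alpha$, this matches the known ratio
$O(\alpha\log n)$ up to a factor $O((\log\log n)^2)$. Even a
$(1+\epsilon)$-approximation algorithm does not yield a constant ratio: every
such mechanism has ratio $\Omega(\log\log n)$. Both results are unconditional,
and allow arbitrary payments and unlimited computation between calls.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper is about the welfare that must be given up when an approximately
efficient allocation algorithm is turned into a truthful auction. Lehmann,
O'Callaghan and Shoham~\cite{LOS} showed that, for single-minded bidders, the
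decisive property is monotonicity: a winner who improves his bid must remain a
winner. Their greedy algorithm is monotone, and they singled out the treatment
of better approximation algorithms as the main direction for further work.

The best possible outcome of that program would be a general method that
receives any approximation algorithm as a subroutine and produces a monotone
one of about the same quality. Such methods exist for algorithms or problems
with special structure~\cite{BKV,DR,HWZ,LS}, and for Bayesian incentive
compatibility~\cite{HL}. Chawla, Immorlica and Lucier~\cite{CIL} ruled out a
method for all single-parameter problems; see also~\cite{PS}. Their proof
depends on forbidding the auctioneer to reduce an allocation. In a
combinatorial auction, as in any packing problem, he can always deny a bid.
Whether a general method exists for these {\em downward-closed} problems was
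left open~\cite{Rough,Suk}.

A logarithmic loss is known to be enough~\cite{BLP,CGS}. The known
impossibility results ask more of the mechanism than a good approximation
ratio, or restrict its form. Suksompong~\cite{Suk} treats mechanisms that must
match the algorithm's welfare on every input, or that may query it only near
the actual bids. Gergatsouli, Lucier and Tzamos~\cite{GLT} treat mechanisms
that are maximal in their distributional range. Tight bounds are known for
clock auctions~\cite{CGS,Clock}. To our knowledge, nothing excluded a truthful
method that preserves the approximation ratio.

We prove two results. They apply to every deterministic truthful mechanism
that makes polynomially many calls to the algorithm, and to every lottery over
such mechanisms.
\begin{itemize}
\item An $\alpha$-approximation algorithm, with $\alpha\le n^{1/10}$, may be
degraded by a further factor $\Omega(\log\alpha/(\log\log\alpha)^2)$
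(Theorem~\ref{the:log}). The worst-case loss of the best general method is
therefore $(\log n)^{1-o(1)}$.
\item A $(1+\epsilon)$-approximation algorithm may yield nothing better than a
ratio $\Omega(\log\log n)$ (Theorem~\ref{the:ptas}). An exact algorithm, by
contrast, loses nothing: it gives the generalized Vickrey auction.
\end{itemize}
Sections~\ref{sec:model} and~\ref{sec:upper} give the model and the upper
bound. Sections~\ref{sec:cap} to~\ref{sec:core} analyze a random allocation
problem, and Sections~\ref{sec:log} and~\ref{sec:ptas} derive the two results
from that analysis.

{\em Note}: We use only the Chernoff and Bernstein inequalities and the basic
properties of entropy. Entropies and $\log$ are in base $2$.

\section{Black-box mechanisms for single-minded bidders}
\label{sec:model}
There are $n$ bidders. Bidder $j$ has a private value $v_j\ge0$ for being
served. The sets of bidders that can be served together form a family $\F$
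that is closed under taking subsets. Single-minded bidders with publicly known
bundles are the standard example. If goods may come in several units, they
give every such family: for each minimal infeasible set $X$, take a good with
$|X|-1$ units, one of which is requested by each member of $X$.

For a vector $w$ of non-negative rationals, write $w(X)=\sum_{j\in X}w_j$ and
$\OPT(w)=\max_{X\in\F}w(X)$. An {\em $\alpha$-approximation algorithm} is a map
$A$ with $A(w)\in\F$ and $w(A(w))\ge\OPT(w)/\alpha$ for all $w$.

\begin{definition}
A black-box mechanism knows $n$ and $\alpha$, and receives the bids $v$ and a
random seed. It adaptively queries $A$ on at most $q$ vectors, and serves a
subset $W(v)$ of one of the answers. It has ratio $\rho$ if
$\E\,v(W(v))\ge\OPT(v)/\rho$ for every $\F$, every $\alpha$-approximation
algorithm $A$ for $\F$, and every $v$.
\end{definition}

As in~\cite{CIL,GLT}, the mechanism learns about $\F$ only through $A$.
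Feasibility then forces it to serve a subset of an answer. Indeed, let $\F'$
consist of the subsets of the answers received. Those answers are also given
by some $\alpha$-approximation algorithm for $\F'$, so the output must lie in
$\F'$. We assume, at no loss, that at least one query is made and that no query
is repeated.

\begin{definition}
A black-box mechanism is universally truthful if, for every seed and every
$\F$ and $A$ as above, some payments make truthful bidding a dominant
strategy.
\end{definition}

Deterministic truthful mechanisms are a special case. For each seed,
truthfulness is equivalent to the following property~\cite{LOS,Myer}, and we
shall not mention payments again.
\[
{\bf Monotonicity}\qquad j\in W(v),\ v'_j\ge v_j\ \Rightarrow\ j\in W(v'_j,v_{-j})
\]

\section{A logarithmic loss is enough}
\label{sec:upper}
The following is essentially known~\cite{BLP,CGS}. We recall the argument to
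show what the lower bounds should be compared with.

\begin{proposition}
\label{prop:upper}
There is a universally truthful black-box mechanism with $n+1$ queries and
ratio $O(\alpha\log n)$.
\end{proposition}
\begin{proof}
Query the $n$ unit vectors and discard the bidders who belong to no feasible
set. Let $v^*$ be the highest remaining bid; serve nobody unless $v^*>0$. Let
$K=\lceil\log n\rceil+2$ and draw $r$ uniformly from $\{0,\dots,K-1\}$. Let
$\theta$ be the largest number $2^{r+iK}\le v^*$ with $i$ an integer. Let $U$ be
the set of remaining bidders who bid at least $\theta$, and serve
$U\cap A({\bf 1}_U)$. If a winner raises his bid, then either $U$ is unchanged
or he becomes its only member. He wins in both cases.

The threshold is uniform among the $K$ largest powers of $2$ not exceeding
$v^*$. If $O$ is optimal, the welfare is at least $\theta|O\cap U|/\alpha$. The
bidders of $O$ with $v_j\ge v^*/(2n)$ carry at least half of its value, and each
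of them lies in $[\theta,2\theta)$ for one of the thresholds. The ratio is
therefore at most $4\alpha K$.
\end{proof}

This mechanism collects the welfare of one scale of bids out of about
$\log n$. We now build a problem in which a monotone mechanism can collect
only a constant number of scales.

\section{Random capacities}
\label{sec:cap}
The construction has positive integer parameters $L,\kappa,G,m,t,\lambda$ and
$q\ge2$, and a probability $p$. For $0\le h\le L$ put
\[
m_h=mG^h,\qquad p_h=p2^{-h},\qquad a_h=(2/G)^h,
\]
and put $m_{-1}=0$ and $u=ptm$. The parameters are {\em admissible} if
\begin{align}
&2\le L\le\kappa, &&\log(1/p)\ge100\,\kappa\log^2\kappa, \tag{P1}\\
&m\ge G^L, && m\ge1/p, \tag{P2}\\
&tp_L^2\ge\ln(q+1), &&\lambda\le p_Lt, \tag{P3}\\
&(G/2)^\kappa\ge qt. \tag{P4}
\end{align}
We assume this until the end of Section~\ref{sec:core}. It follows that
$m\ge2^{100\kappa}$, that $u\ge t\ge1/p$, and hence that $G\ge16L$.

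The bidders are divided into $t$ {\em blocks} of $2m_L$ bidders each.
Independently, each bidder has {\em level} $\ell\in\{0,\dots,L\}$ and value
$a_\ell$ with probability $m_\ell/(2m_L)$, and otherwise has value $0$. Level $0$
is the highest and the rarest. A block is {\em regular} if, for each $\ell$, it
has between $m_\ell/2$ and $3m_\ell/2$ bidders of level $\ell$. By Chernoff's
inequality, a block is irregular with probability at most
\begin{equation}
\label{eq:reg}
2(L+1)e^{-m/12}\le m^{-5}.
\end{equation}

There is a countable set of {\em labels}. Each label $x$ comes with a fixed
ranking of the bidders in every block, and $\Top_h(x,b)$ denotes the first
$m_h$ bidders of block $b$. In particular, a vector $w$ ranks bidders by
decreasing weight, with ties broken by index. Each label also receives random
numbers $\sigma_b(x)\in\{-1,0,\dots,L\}$ with
\[
\Pr[\sigma_b(x)\ge h]=p_h\qquad(0\le h\le L).
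\]
These are independent over all $x$ and $b$, and independent of the values. We
think of $m_{\sigma_b(x)}$ as the capacity that $x$ gives to $b$.

\begin{definition}
A selector is a deterministic procedure that, on input $v$, adaptively
inspects $\sigma(x)$ for a set $Q(v)$ of at most $q$ labels. It then chooses a
label $x(v)\in Q(v)$, at most $\lambda$ exempt blocks and a set $W(v)$ of winners,
and declares the outcome rigid or free. Writing $\sigma_b(v)$ for
$\sigma_b(x(v))$, every non-exempt block $b$ must satisfy
\[
\begin{array}{ll}
W(v)\cap b\subseteq\Top_{\sigma_b(v)}(x(v),b)&\mbox{if the outcome is rigid,}\\[2pt]
|W(v)\cap b|\le m_{\sigma_b(v)}&\mbox{if it is free.}
\end{array}
\]
\end{definition}

Thus, in a rigid outcome, the ranking was fixed before the capacities were
seen.

Suppose one draws a single vector $\sigma$, independently of $v$, and fills the
capacities with the highest bidders. We have $\Pr[\sigma_b=h]\ge p_h/2$, and the
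best $m_h$ bidders of a regular block are worth at least $a_hm_h/2$. Since
$p_ha_hm_h=pm$,
\begin{equation}
\label{eq:full}
\E\sum_b v(\Top_{\sigma_b}(v,b))\ \ge\ (1-m^{-5})(L+1)u/4\ \ge\ Lu/4 .
\end{equation}

\begin{example}
A rigid selector may take $v$ itself as its label and obtain~\eqref{eq:full}.
It is far from monotone. If a winner raises his bid, the label changes, and his
block gets capacity zero with probability $1-p$.

A rigid selector may instead post the price $a_\ell$, use as its label the
indicator vector of those who accept, and serve only such bidders. This is
monotone, but yields only $\Theta(u)$.

A free selector may use one fixed label and fill its capacities with the
highest bidders. This is monotone and obtains~\eqref{eq:full}.
\end{example}

We shall show that no rigid monotone selector does substantially better than a
posted price. The difficulty is that $q$ is an arbitrary polynomial. A selector
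can examine the labels attached to all nearby profiles, so its choices at two
neighboring profiles need not be independent. We deal with this by passing from
a change of one bid to a change of many bids, all in the same block.

\section{Two preliminary lemmas}
\label{sec:lemmas}
If $S$ is a sum of independent variables in $[0,a]$, with mean $\mu$, then
\begin{equation}
\label{eq:mgf}
\E\,e^{(S-2\mu)/a}\le1\qquad\mbox{and}\qquad\E\,e^{(\mu/2-S)/a}\le1 ,
\end{equation}
because $e^y\le1+2y$ and $e^{-y}\le1-y/2$ on $[0,1]$. Our first lemma is the usual
exponential-moment bound on the advantage of choosing among $q$ trials.

\begin{lemma}
\label{le:select}
Fix a selector and a profile $v$. For each label $x$ and block $b$, let
$f_{x,b}:\{-1,\dots,L\}\to[0,1]$ be a function that may depend on $\sigma(x')$
for all $x'\ne x$. Let $\bar f_{x,b}$ be the mean of $f_{x,b}(\sigma_b(x))$ over
$\sigma_b(x)$, and let
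\[
\xi_x=\sum_b\bigl(f_{x,b}(\sigma_b(x))-2\bar f_{x,b}\bigr).
\]
Then $\E\max(\xi_{x(v)},0)\le\ln(q+1)$.
\end{lemma}
\begin{proof}
Whether $x\in Q(v)$ does not depend on $\sigma(x)$. Conditioning on the other
labels and using~\eqref{eq:mgf}, we get
\[
\E\sum_{x\in Q(v)}e^{\xi_x}\le\sum_x\Pr[x\in Q(v)]\le q .
\]
So $\E\exp(\max(\xi_{x(v)},0))\le q+1$, and Jensen's inequality applies.
\end{proof}

From now on, probabilities are over $v$, $\sigma$ and, where it appears, a
uniformly random block $b$. Taking $f_{x,b}(s)={\bf 1}[s\ge h]$ and using (P3)
gives, for $0\le h\le L$,
\begin{equation}
\label{eq:open}
\Pr[\sigma_b(v)\ge h]\le3p_h,\qquad
\Pr[\,|W(v)\cap b|>m_{h-1}]\le3p_h+\lambda/t\le4p_h .
\end{equation}

The second lemma concerns a family of sets in which certain marked elements can
be exchanged one at a time. It says that many marked elements can then be
exchanged at once, although the marks may change completely after each single
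exchange. The proof uses entropy in the manner of the standard proofs of the
Loomis--Whitney inequality, together with a doubling argument.

\begin{lemma}
\label{le:exchange}
Let $\Y$ be a non-empty family of $r$-subsets of an $N$-set $J$. Let each
$Y\in\Y$ have a set $\Gamma(Y)\subseteq Y$ of marked elements. Let $0<\eta\le1$,
and let $k\le\eta r/2$ be a power of $2$. Assume that:
\begin{enumerate}
\item $|\Gamma(Y)|\ge\eta r$ for every $Y\in\Y$;
\item whenever $j\in\Gamma(Y)$, at least $\eta N$ elements $j'$ satisfy
$Y-j+j'\in\Y$ and $j'\in\Gamma(Y-j+j')$.
\end{enumerate}
Choose uniformly $Y\in\Y$, then a $k$-subset $Z$ of $Y$, and then an $r$-subset
$Y'$ of $J$ containing $Y\setminus Z$. Then
\[
\Pr[Z\subseteq\Gamma(Y),\ Y'\in\Y]\ \ge\ (\eta/2)^{k(\log k+3)} .
\]
\end{lemma}
\begin{proof}
Consider an auxiliary experiment in which $Y$ is uniform in $\Y$ and
$z_1,\dots,z_k$ are drawn from $\Gamma(Y)$ without replacement. Let
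\[
e_s=H(z_1,\dots,z_s\mid Y\setminus\{z_1,\dots,z_s\}).
\]
Given $Y-z_1$, there are at least $\eta N$ possible values of $z_1$, and their
probabilities are within a factor $1/\eta$ of each other. Hence
$e_1\ge\log(\eta^2N)$.

For $2s\le k$, let $Z_1=(z_1,\dots,z_s)$ and $Z_2=(z_{s+1},\dots,z_{2s})$, and let
$X$ be $Y$ with both tuples removed. By the chain rule and symmetry,
\begin{align*}
e_{2s}&\ge H(Z_1\mid X,Z_2)+H(Z_2\mid X,Z_1)\\
&=2H(Z_1\mid Y\setminus Z_1,Z_2)=2e_s-2I(Z_1;Z_2\mid Y\setminus Z_1).
\end{align*}
The mutual information equals
\[
H(Z_2\mid Y\setminus Z_1)-H(Z_2\mid Y,Z_1)\le s\log r-s\log(\eta r/2)=s\log(2/\eta).
\]
So each doubling of $s$ decreases $e_s/s$ by at most $\log(2/\eta)$, and
\[
2^{e_k}\ge N^k\eta^{2k}(\eta/2)^{k\log k}.
\]

Let $\nu$ be the number of members of $\Y$ containing
$Y\setminus\{z_1,\dots,z_k\}$. Then $e_k\le\E\log(k!\,\nu)\le\log(k!\,\E\nu)$. At
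most $N^k/k!$ of the $r$-subsets of $J$ contain a given $(r-k)$-set.

In the original experiment, $\Pr[Z\subseteq\Gamma(Y)\mid Y]\ge(\eta/2)^k$ for
every $Y$. Given $Y$ and this event, $Z$ is distributed as $\{z_1,\dots,z_k\}$.
The required probability is therefore at least
\[
(\eta/2)^k\,k!\,\E\nu/N^k\ \ge\ (\eta/2)^k\,2^{e_k}/N^k ,
\]
which proves the claim.
\end{proof}

\section{A rigid monotone selector collects only a few levels}
\label{sec:core}
Let $v^{j\to\ell}$ be $v$ with bidder $j$ moved to level $\ell$. A bidder $j$ of
level $0$ in block $b$ has an {\em $\ell$-claim} at $v$ if
\[
j\in W(v^{j\to\ell})\qquad\mbox{and}\qquad|W(v^{j\to\ell})\cap b|>m_{\ell-1}.
\]
A monotone selector must serve everyone who has a claim. The {\em depth}
$h_x(j)$ of $j\in b$ is the least $h$ with $j\in\Top_h(x,b)$, or $\infty$ if
there is none. For $h<\ell$, an $\ell$-claim of $j\in b$ at $v$ is
{\em $(h,\ell)$-critical} if $b$ is regular, $h_{x(v)}(j)=h$ and
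$\sigma_b(v)\ge h$.

In a critical claim, the chosen label ranks $j$ well above level $\ell$, and so
carries information about his high bid. Yet his block is served both at the
high bid and at the low one. We show that this is rare.

\begin{lemma}
\label{le:critical}
For $0\le h<\ell\le L$, the expected number of $(h,\ell)$-critical claims of any
selector is at most $tmp_\ell/L^2$.
\end{lemma}
\begin{proof}
Put $\Delta=\ell-h$ and $\eta=2^{-\Delta}/(16L^2)$. Let $k$ be the least power of
$2$ with $k\Delta\ge\kappa$. Then $k<2\kappa/\Delta$, and $k\le\eta m/4$ because
$m\ge2^{100\kappa}$. Suppose the lemma fails. A random block then has, in
expectation, more than $16\eta mp_h$ such claims.

{\em Pruning.} Fix $\sigma$ and $b$. Form a bipartite graph on an upper and a
lower copy of the set of profiles. For each $(h,\ell)$-critical claim of a bidder
$j\in b$ at $v$, join the upper vertex $v$ to the lower vertex $v^{j\to\ell}$ by an
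edge of weight
\[
\Pr[v]=G^{-\ell}\Pr[v^{j\to\ell}].
\]
Repeatedly delete upper vertices of degree less than $2\eta m$ and lower vertices
of degree less than $2\eta m_\ell$. An upper vertex has edges only if
$\sigma_b(v)\ge h$. A lower vertex has edges only if it has more than
$m_{\ell-1}$ winners in $b$. By~\eqref{eq:open}, the weight deleted, averaged
over $\sigma$ and $b$, is at most
\[
2\eta m\cdot3p_h+2\eta m_\ell G^{-\ell}\cdot4p_\ell\le14\eta mp_h .
\]
Upper degrees are at most $2m$. So the upper vertex $v$ survives with
probability at least $\eta p_h$.

{\em Changing many bids.} Given $v$ and $b$, we draw a second profile $v'$,
without looking at $\sigma$. If $b$ is irregular, let $v'=v$. Otherwise let $J$
be the set of bidders of $b$ with level $0$ or $\ell$, and let $Y\subseteq J$ be
those with level $0$. Writing $N=|J|$ and $r=|Y|$, we have
\[
m/2\le r\le2m,\qquad N-r\ge m_\ell/2,\qquad N\le2m_\ell .
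\]
Draw $Z$ and $Y'$ from $Y$ as in Lemma~\ref{le:exchange}. Obtain $v'$ by giving
level $0$ to $Y'$ and level $\ell$ to $J\setminus Y'$.

Profiles that differ only in the choice of the $r$-set $Y\subseteq J$ form a
class of equally likely profiles. Given the class and $Y\setminus Z$, the sets
$Y$ and $Y'$ are independent and uniform among the $r$-subsets of $J$ containing
$Y\setminus Z$. In particular, for every $b$, the profile $v'$ has the same
distribution as $v$.

Fix $\sigma$, $b$ and a class. Let $\Y$ consist of the surviving upper vertices in
the class, and mark the bidders that correspond to surviving edges. If $\Y$ is
non-empty, the degree bounds give both assumptions of Lemma~\ref{le:exchange}.
Consequently the event
\[
\mathcal E:\qquad b\mbox{ is regular},\quad\sigma_b(v)\ge h,\quad\sigma_b(v')\ge h,\quad
Z\subseteq\Top_h(x(v),b)
\]
satisfies
\begin{equation}
\label{eq:lower}
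\Pr[\mathcal E]\ge\eta p_h\,(\eta/2)^{k(\log k+3)} .
\end{equation}

{\em The event is rare.} Consider first the case $x(v)\in Q(v')$. Given $\sigma$,
$b$, $v'$ and $Y\setminus Z$, the set $Z$ is a uniform $k$-subset of a set of at
least $m_\ell/2$ bidders. It lies in a fixed set of size $m_h$ with probability
at most $(2G^{-\Delta})^k\le(2/G)^\kappa$. By a union bound over $Q(v')$, (P4) and
(P3),
\[
\Pr[\mathcal E,\ x(v)\in Q(v')]\le q(2/G)^\kappa\le1/t\le p_h^2 .
\]

For the other case, fix $v$ and apply Lemma~\ref{le:select} to
\[
f_{x,b}(s)={\bf 1}[s\ge h]\cdot
\Pr\bigl[x\notin Q(v'),\ \sigma_b(v')\ge h\bigm| v,b,\sigma\bigr].
\]
This function does not depend on $\sigma(x)$, since it counts only runs that
never inspect $x$. Averaging over $v$ and using~\eqref{eq:open},
\[
\Pr[\mathcal E,\ x(v)\notin Q(v')]\le2p_h\Pr[\sigma_b(v')\ge h]+\frac{\ln(q+1)}t\le7p_h^2 .
\]

Thus $\Pr[\mathcal E]\le8p\,p_h$. Comparison with~\eqref{eq:lower} gives
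\begin{align*}
\log(1/p)&\le3+k(\log k+4)\log(2/\eta)\\
&\le3+\frac{2\kappa}\Delta\cdot6\log\kappa\cdot8\Delta\log\kappa
\ <\ 100\,\kappa\log^2\kappa ,
\end{align*}
contradicting (P1).
\end{proof}

We can now bound the welfare of a selector. For use in Section~\ref{sec:ptas},
we allow some free outcomes and some violations of Monotonicity.

\begin{theorem}
\label{the:selector}
Let $\varphi$ be the probability that a selector's outcome is free. Let $\delta$
be the expected number of pairs $(j,\ell)$ such that $j$ has level $0$ and
$j\in W(v^{j\to\ell})\setminus W(v)$. Then
\[
\E\,v(W(v))\le(20+2^{L+3}\varphi)\,u+2^L\delta .
\]
\end{theorem}
\begin{proof}
Consider first the winners of level $\ell\ge1$ in blocks with at most
$m_{\ell-1}$ winners. By~\eqref{eq:open}, their expected value is at most
\[
a_\ell\,t\sum_{h<\ell}4p_hm_h=4u\sum_{h<\ell}(2/G)^{\ell-h}\le16u/G\le u/L .
\]
Over all levels they contribute at most $u$.

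Raising any other winner from level $\ell$ to level $0$ produces an $\ell$-claim.
This correspondence is a bijection, and it divides the probability of the
profile by $G^\ell$. Give each $\ell$-claim the weight $a_\ell G^\ell=2^\ell$. The
remaining expected welfare is then exactly the expected weight of all claims.
The claims of one bidder weigh less than $2^{L+1}$ in total. We count each claim
in the first of the following cases that applies.
\begin{enumerate}
\item The claimant is not served. These claims contribute at most $2^L\delta$.
\item The block is irregular. Blocks have at most $2m^2$ bidders, so
by~\eqref{eq:reg} the contribution is at most $2^{L+2}tm^{-3}\le u$.
\item The block is exempt. The contribution is at most $2^{L+2}m\lambda\le4u$.
\item The outcome is free. Then $\sigma_b(v)\ge0$. Apply Lemma~\ref{le:select} with
$f_{x,b}(s)={\bf 1}[s\ge0]$. The number of blocks with $\sigma_b(v)\ge0$ is
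$2pt+\xi_{x(v)}$, so the contribution is at most
\[
2^{L+2}m\bigl(2pt\varphi+\ln(q+1)\bigr)\le2^{L+3}\varphi u+u .
\]
\item The claim is an $\ell$-claim of $j$ with $\ell\le h_{x(v)}(j)$. The outcome is
now rigid and $j$ is served, so $h_{x(v)}(j)\le\sigma_b(v)$. All such claims of
$j$ weigh less than $2\cdot2^{h_{x(v)}(j)}$ together. For regular $b$ put
\[
f_{x,b}(s)=\frac1{2^{L+1}m}\sum_{\substack{j\in b\ \text{of level }0\\ h_x(j)\le s}}2^{h_x(j)},
\]
and put $f_{x,b}=0$ otherwise. Then $f_{x,b}\le1$ and $\bar f_{x,b}\le p_L$. By
Lemma~\ref{le:select} the contribution is at most $2^{L+2}m\cdot3tp_L=12u$.
\item Every remaining claim is $(h,\ell)$-critical for one of at most $L^2$ pairs.
By Lemma~\ref{le:critical}, each pair contributes at most $u/L^2$.
\end{enumerate}
Adding these bounds proves the theorem.
\end{proof}

\section{No truthful black-box mechanism preserves the approximation ratio}
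\label{sec:log}
We first build an algorithm that turns any mechanism into a rigid selector. We
then raise the optimum by adding a valuable feasible set that the mechanism is
unlikely to discover. Hiding a random set is a standard device in oracle lower
bounds; see for example~\cite{CIL}.

\begin{theorem}
\label{the:log}
For every positive integer $c$ there are $\gamma>0$ and $\alpha_0$ such that the
following holds whenever $\alpha_0\le\alpha\le n^{1/10}$. Every universally
truthful black-box mechanism that makes at most $n^c$ queries to an
$\alpha$-approximation algorithm has ratio at least
\[
\gamma\,\alpha\,\frac{\log\alpha}{(\log\log\alpha)^2}.
\]
\end{theorem}
\begin{proof}
Let $p=34/\alpha$ and $q=n^c$. Let $L$ be the largest integer for which (P1) holds
with $\kappa=6(c+1)L$. Then $L=\Theta(\log\alpha/(\log\log\alpha)^2)$, with
constants depending on $c$. Put
\[
t=\lfloor n^{1/2}\rfloor,\quad m=\lceil n^{1/5}\rceil,\quad
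G=\lfloor n^{1/(5L)}\rfloor,\quad\lambda=\lceil3pt/\alpha\rceil .
\]
For $\alpha_0$ large enough we have $G/2\ge n^{1/(6L)}$,
$tp_L^2\ge tp^3\ge n^{1/5}$ and $n^{3/10}\le\lambda\le p^2t$, and the parameters
are admissible. The blocks use at most $4n^{9/10}\le n$ bidders. The other
bidders have value $0$ and belong to no feasible set.

{\em The basic algorithm.} The labels are the query vectors $w$. Let $\F_0$ consist
of the sets that meet at most $3pt$ blocks. Let $B(w)$ be the union of the
$\lambda$ blocks of largest $w$-weight, and let
\[
R(w)=\bigcup_b\Top_{\sigma_b(w)}(w,b),
\]
where $\sigma(w)$ is the vector attached to the label $w$. Define $A_0(w)=R(w)$ if
$R(w)\in\F_0$ and it weighs more than $B(w)$. Otherwise define $A_0(w)=B(w)$.

Since $\lambda\ge3pt/\alpha$, the map $A_0$ is an $\alpha$-approximation algorithm
for $\F_0$, for every $\sigma$. Fix the mechanism's seed. Run with $A_0$, the
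mechanism is a selector with $\varphi=0$: if it serves a subset of $B(w)$, we
declare those blocks exempt. It is monotone, so $\delta=0$. By
Theorem~\ref{the:selector}, its expected welfare is at most $20u$.

{\em The hidden set.} Given $v$, put each bidder of level $\ell$ in a set $T$ with
probability $2^{-\ell}$, independently. Then $\E\,v(T)=(L+1)tm$. Let $\F_T$ consist
of $\F_0$ and the subsets of $T$. Define
\[
A_T(w)=\begin{cases}A_0(w)&\mbox{if }w(T)\le\alpha\,w(A_0(w)),\\ T&\mbox{otherwise.}\end{cases}
\]
This is an $\alpha$-approximation algorithm for $\F_T$.

Suppose all blocks are regular at $v$, and fix $w$. Let $\beta=w(B(w))$ and
\[
\Psi=\sum_{b\not\subseteq B(w)}\ \sum_{h=0}^L2^{-h}\,w(\Top_h(w,b)).
\]
The bidders of level $h$ in $b$ weigh at most $2w(\Top_h(w,b))$. Hence
$\E\,w(T\setminus B(w))\le2\Psi$. Also $\E\,w(R(w)\setminus B(w))\ge p\Psi/2$.
Both quantities are sums of independent contributions of blocks, each at most
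$\beta/\lambda$. By~\eqref{eq:mgf}, each of the statements
\[
w(T)\le4\Psi+2\beta,\qquad w(R(w))\ge p\Psi/4-\beta,\qquad R(w)\in\F_0
\]
fails with probability at most $e^{-\lambda}$. If all three hold, then
\[
w(T)\le(32/p+2)\,w(A_0(w))\le\alpha\,w(A_0(w)),
\]
and so $A_T(w)=A_0(w)$.

Given $v$, whether the run with $A_0$ queries $w$ depends neither on $T$ nor on
$\sigma(w)$. The runs with $A_0$ and with $A_T$ therefore differ with probability at
most
\[
3qe^{-\lambda}+2t(L+1)e^{-m/12}\le1/n .
\]
Values are at most $1$, so the expected welfare with $A_T$ is at most
$20u+1\le21u$. This holds for every seed. The expected optimum is at least
$Ltm=Lu/p$. The ratio is therefore at least $L/(21p)=\alpha L/714$.
\end{proof}

The distribution of the values in this proof is fixed, and the mechanism may
know it. By~\eqref{eq:full}, the expected welfare of $A_0$ itself is $\Omega(Lu)$.
So, for some algorithm and a known product prior, a universally truthful
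mechanism must lose a factor $\Omega(\log n/(\log\log n)^2)$ of the algorithm's
{\em expected} welfare. For this notion of truthfulness, that answers the
average-case question raised in~\cite{CIL,GLT}.

\section{Nearly optimal algorithms do not give a constant ratio}
\label{sec:ptas}
The algorithm of Section~\ref{sec:log} is far from optimal. A nearly optimal
algorithm is harder to use against the mechanism. Once it has revealed a
vector of capacities, the mechanism can put all its weight on the corresponding
blocks and force it to use those capacities again. This yields a free outcome.

We therefore chain many copies of the construction. The capacities of each copy
depend on the winners of the earlier copies. The mechanism will be able to obtain
a free outcome in only a few copies at a time.

\begin{theorem}
\label{the:ptas}
Fix $\alpha>1$ and a positive integer $c$. For all sufficiently large $n$, every
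universally truthful black-box mechanism that makes at most $n^c$ queries to an
$\alpha$-approximation algorithm has ratio at least $(\log\log n)/600$.
\end{theorem}

The proof occupies the rest of this section. Fix $0<\epsilon<1/2$ with
$(1+2\epsilon)/(1-2\epsilon)\le\alpha$. All estimates are for $n$ large in terms of
$\epsilon$ and $c$.

\subsection{The feasible sets}
Put
\begin{gather*}
L=\lfloor\tfrac16\log\log n\rfloor,\qquad M=4^L,\qquad
m=\lfloor n^{1/(8M)}\rfloor,\qquad p=1/m,\\
G=\lfloor m^{1/L}\rfloor,\qquad\kappa=9(c+1)ML,\qquad q=n^c .
\end{gather*}
There are $M$ disjoint {\em stages} $S_1,\dots,S_M$. Stage $g$ is an independent
copy of the bidders of Section~\ref{sec:cap}, with $t_g=m^{5g}$ blocks and
$\lambda_g=m^{5g-2}$. Its values are divided by $u_g=pt_gm$.

We have $M\le(\log n)^{1/3}$, $\log m\ge(\log n)^{2/3}/9$ and
$G/2\ge n^{1/(9ML)}$, so the parameters of every stage are admissible. The stages
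use at most $4m^{5M+2}\le n$ bidders; the others play no role. The stages before
$g$ together have at most $4\lambda_g/m$ bidders.

A {\em node} of stage $g$ is a triple $z=(s,X,\Phi)$. Here $s$ is one of $2^m$
{\em tags}, $X\subseteq S_1\cup\dots\cup S_{g-1}$ and
$\Phi\subseteq\{1,\dots,g-1\}$. Nodes of different stages are regarded as
distinct. There are at most $2^{6\lambda_g/m}$ nodes of stage $g$. Each receives
an independent vector $\sigma(z)$ for the blocks of $S_g$, distributed as in
Section~\ref{sec:cap}.

A set $T\subseteq S_g$ {\em fits} $z$ if $|T\cap b|\le m_{\sigma_b(z)}$ for all but
at most $\lambda_g$ blocks. Let $\mathcal X_0=\{\emptyset\}$. A node $(s,X,\Phi)$ of
stage $g$ is {\em valid} if $X\in\mathcal X_{g-1}$. Let $\mathcal X_g$ consist of all
subsets of the sets $X\cup T$, where $(s,X,\Phi)$ is a valid node of stage $g$ and
$T$ fits it. The feasible family is $\F=\mathcal X_M$.

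Let $\Best(z,w)$ be a set of maximum $w$-weight that fits $z$. We take it to consist
of $\lambda_g$ whole blocks and of $\Top_{\sigma_b(z)}(w,b)$ in every other block.
Ties are broken by a rule that depends only on $w$ and $\sigma(z)$.

Fix a tag $s$, start from $X=\emptyset$, and add $\Best((s,X,\emptyset),v)$ to $X$
stage after stage. The node used in a stage depends only on the earlier stages.
So~\eqref{eq:full} gives
\begin{equation}
\label{eq:opt}
\E\,\OPT(v)\ge ML/4 .
\end{equation}

For a fixed query, nearly all nodes of a stage are equally good.

\begin{lemma}
\label{le:usual}
For each $w$ and $g$ there is a number $V_g(w)\ge0$, not depending on $\sigma$, such
that each node $z$ of stage $g$ satisfies
\begin{equation}
\label{eq:usual}
|w(\Best(z,w))-V_g(w)|\le2\epsilon V_g(w),
\end{equation}
except with probability at most $2\exp(-\epsilon^3\lambda_g/3)$.
\end{lemma}
\begin{proof}
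Order the blocks of $S_g$ by decreasing weight, and let $\beta$ be the weight of the
first $\lambda_g$. Let $U_1$ be the sum of $w(\Top_{\sigma_b(z)}(w,b))$ over all
blocks except the first $\lfloor\epsilon\lambda_g\rfloor$. Let $U_2$ be the same
sum over all blocks except the first $\lambda_g$. Then
\[
\beta+U_2\le w(\Best(z,w))\le(1+\epsilon)\beta+U_1 ,
\]
and $\E U_2\ge\E U_1-p\beta\ge\E U_1-\epsilon\beta$. Put $V=V_g(w)=\beta+\E U_1$.
Each of the two sums has mean at most $V$ and independent terms in
$[0,V/(\epsilon\lambda_g)]$. By Bernstein's inequality, each of the events
$U_1>\E U_1+\epsilon V$ and $U_2<\E U_2-\epsilon V$ has probability at most
$\exp(-\epsilon^3\lambda_g/3)$.
\end{proof}

Call $z$ {\em unusual for $w$} if~\eqref{eq:usual} fails.

\subsection{The algorithm}
Give every query vector $w$ an independent uniform tag $s(w)$. Once $\sigma$ and the
tags are fixed, the following defines a deterministic algorithm $A$.
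\begin{enumerate}
\item List the {\em options}. One option is $(0,\emptyset,\emptyset)$. Each valid node
$z=(s,X,\Phi)$, of any stage $g$, that is unusual for $w$ gives the option
$(g,\,X\cup\Best(z,w),\,\Phi\cup\{g\})$. Choose an option $(g,X,\Phi)$ of greatest
{\em score}
\[
w(X)+\sum_{i>g}V_i(w),
\]
breaking ties by a fixed order on such triples.
\item If $|\Phi|>1/\epsilon$, take the first $i\in\Phi$ minimizing $w(X\cap S_i)$.
Remove $S_i$ from $X$ and $i$ from $\Phi$.
\item For $i=g+1,\dots,M$, {\em create} the node $z=(s(w),X,\Phi)$ of stage $i$, and add
$\Best(z,w)$ to $X$.
\item Return $X$ if $w(X)\ge\OPT(w)/\alpha$. Otherwise return an optimal set.
\end{enumerate}
The nodes created are valid, and $X$ remains feasible. Because of Step~4, $A$ is
always an $\alpha$-approximation algorithm for $\F$.

\begin{lemma}
\label{le:approx}
If no node created in Step~3 is unusual for $w$, then Step~4 returns $X$.
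\end{lemma}
\begin{proof}
An optimal set arises from a sequence of valid nodes, one for each stage. Take the
option given by the last unusual node in this sequence, or
$(0,\emptyset,\emptyset)$ if there is none. By~\eqref{eq:usual}, $\OPT(w)$ is at most
$1+2\epsilon$ times its score. Step~2 loses at most an $\epsilon$ fraction of $w(X)$,
and Step~3 adds at least $(1-2\epsilon)V_i(w)$ in stage $i$. The final weight is
therefore at least $1-2\epsilon$ times the greatest score.
\end{proof}

\subsection{What the mechanism can obtain}
Fix the mechanism's seed. We define two ways of simulating a run. In the
{\em local} simulation, Step~1 considers only nodes created by earlier queries of
the same run, and Step~4 always returns $X$. The {\em ideal} simulation is the local
one with $w$ itself used in place of the tag $s(w)$. Its nodes are thus triples
$(w,X,\Phi)$, each with its own independent vector $\sigma$. Runs on different
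profiles share these vectors, but each run starts with no created nodes.

\begin{lemma}
\label{le:ideal}
For any profiles $v$ and $v'$, the distributions of $(W(v),W(v'))$ under $A$ and under
the ideal simulation are within total variation distance $n^{-3}$.
\end{lemma}
\begin{proof}
Consider a local run at the moment it poses a query $w$. So far it has read $\sigma$
only at nodes that it created. The vectors of all other nodes are independent of
its history. By Lemma~\ref{le:usual}, the probability that any of those other nodes
is unusual for $w$ is at most
\[
\sum_g2^{6\lambda_g/m}\cdot2\exp(-\epsilon^3\lambda_g/3)\le2^{-m}.
\]
The probability that $s(w)$ repeats an earlier tag is at most $q2^{-m}$.

Suppose neither event occurs. Then $A$ and the local simulation have the same
options. The nodes they create are new, and hence not unusual. By
Lemma~\ref{le:approx} they return the same set. So a real run and a local run differ
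with probability at most $q(q+1)2^{-m}$.

The two ideal runs make at most $2q$ queries in all. Independent uniform tags for
these queries are distinct, except with probability at most $2q^2\,2^{-m}$. In a
local run, tags serve only to name nodes. So when they are distinct, replacing each
$w$ by $s(w)$ couples the two ideal runs with the two local runs. The total error is
$O(q^2\,2^{-m})$, which is at most $n^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:ptas}]
In an ideal run, every created node and every answer carries a pair $(X,\Phi)$.
Induction over the queries shows that each such pair has the following properties.
\begin{itemize}
\item $|\Phi|\le1/\epsilon$.
\item For each $g$, the set $X\cap S_g$ is either empty or equal to $\Best(z,w)$, for
some query $w$ and some node $z$ of stage $g$ created in this run.
\item In the latter case, if $g\notin\Phi$, then $w$ is the first component of $z$.
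\end{itemize}
Indeed, only Step~1 applies a query to a node created by another query, and it
records that stage in $\Phi$. Step~2 empties any stage that it removes from $\Phi$.

Fix a stage $g$, and condition on the values and the vectors $\sigma$ of all other
stages. Regard the nodes $(w,X,\Phi)$ of stage $g$ as labels, ranked by $w$. The ideal
run inspects at most $q$ of them, and its first query creates one. By the properties
above, its restriction to $S_g$ is a selector. We declare the outcome free when $g$
belongs to the set $\Phi$ of the first answer that contains $W(v)$.

Let $\varphi_g$ and $\delta_g$ be the quantities of Theorem~\ref{the:selector} for this
selector, averaged over the conditioning. Then $\sum_g\varphi_g\le1/\epsilon$. The
mechanism is monotone when run with $A$, so Lemma~\ref{le:ideal} gives
$\delta_g\le(L+1)n^{-2}$.

Divide the bound of Theorem~\ref{the:selector} by $u_g$ and add over the stages. The
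expected welfare in the ideal simulation is at most $21M+2^{L+3}/\epsilon$. All values
are at most $1$, so by Lemma~\ref{le:ideal} the expected welfare with $A$ exceeds this
by at most $n^{-2}$. Since $M=4^L$, it is at most $22M$, for every seed.
By~\eqref{eq:opt}, the ratio is at least $L/88\ge(\log\log n)/600$.
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}
The freedom to deny bids is not enough to make every approximation algorithm
monotone. For deterministic and universally truthful mechanisms, the worst-case loss
of the best general method lies between $\Omega(\log n/(\log\log n)^2)$ and
$O(\log n)$. The loss remains unbounded for algorithms that come within any fixed
factor of the optimum.

Our theorems concern mechanisms that see the problem only through the algorithm.
They do not give an explicitly described problem on which polynomial-time monotone
algorithms are weaker than general ones, and they do not cover mechanisms that may
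test sets for feasibility. Nor do they apply to truthfulness in expectation, since
the proof uses Monotonicity for each seed separately.

For a fixed $\alpha>1$, the best ratio lies between $\Omega(\log\log n)$ and
$O(\log n)$. The factor $2^L$ that multiplies $\varphi$ in Theorem~\ref{the:selector} is
what limits our lower bound, and a better treatment of free outcomes would narrow
this gap.

\end{document}
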